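\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Angle estimates for translating solitons]
{A short proof of the angle estimates for symplectic and Lagrangian translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Translating soliton, K\"ahler angle, Lagrangian angle, maximum principle.}


\begin{abstract}
In this paper, we give a short proof of the Han--Li estimate for the K\"ahler angle $\alpha$ of a symplectic translating soliton with velocity $T$ and $\sup|A|=1$. We obtain $\sup|\alpha|>\frac{|T|}{|T|+1}$, which improves their constant $\frac{\pi}{4}$ to $1$. Their estimate for the Lagrangian angle follows from the same argument.
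\end{abstract}

\maketitle

Mathematics Subject Classification (2020): 53E10 (primary), 53C21 (secondary).

\section{Introduction}

We study surfaces in $\mathbf{C}^2$ which move by translation under the mean curvature flow. By the work of Chen--Li \cite{CL} and Wang \cite{Wa}, a symplectic or almost calibrated Lagrangian flow can develop only Type II singularities, and translating solitons are natural models for these. Han--Li \cite{HL} showed that the angle of such a soliton cannot be uniformly small, in a sense which depends on its speed and curvature. Our purpose is to give a simpler proof of their estimates.

\vspace{.15in}

\noindent{\bf Definition } {\it A translating soliton is a complete oriented immersed surface $\Sigma$ in $\mathbf{C}^2$ whose mean curvature vector is $H=T^\perp$ for a constant vector $T\neq0$. It is standard if its second fundamental form satisfies $\sup_\Sigma|A|=1$.}

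\vspace{.15in}

Completeness and $T\neq 0$ are implicit in \cite{HL}. We do not need the supremum of $|A|$ to be attained.

\vspace{.15in}

\noindent{\bf Main Theorem 1 } {\it The K\"ahler angle of a standard symplectic translating soliton satisfies
$$\sup_\Sigma|\alpha|>\frac{|T|}{|T|+1}>\frac{\pi}{4}\,\frac{|T|}{|T|+1}.$$}

\noindent{\bf Main Theorem 2 } {\it The Lagrangian angle of a standard almost calibrated Lagrangian translating soliton satisfies
$$\sup_\Sigma|\theta|\geq\frac{\pi}{2}\,\frac{|T|}{\sqrt2|T|+1}>\frac{\sqrt2\pi}{4}\,\frac{|T|}{|T|+1}.$$}

In each statement the last term is the bound of \cite{HL}. The dependence on $|T|$ cannot be removed. Joyce--Lee--Tsui \cite{JLT} found Lagrangian solitons whose angle has arbitrarily small oscillation, and Han--Li--Sun--Zhou \cite{HLSZ} checked that these have bounded curvature and, for another complex structure, arbitrarily small K\"ahler angle.

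As in \cite{HL}, we compare $|H|^2$ with a function of the angle by means of the Omori--Yau maximum principle. Let $V$ be the tangential part of $T$. Han and Li solve for $A$ in terms of $H$ and $\nabla H$ where $V\neq0$, and treat small and large $|H|$ separately. They then compute the Laplacian of $|H|^2\cos^{-1/b}(\sqrt{ab}\,\alpha)$, control its gradient terms with an estimate for $\nabla\alpha$, and adjust the parameters. We replace these steps by the pointwise inequality
$$(\Delta+\nabla_V)|H|^2\geq|T|^2\big(|A|-|\overline\nabla J_\Sigma|\big)^2-2|A|^2|H|^2,$$
which comes from the triangle inequality. After that it is enough to apply the maximum principle to a {\it linear} combination of $|H|^2$ and $\cos\alpha$, so there are no gradient terms to control.

We never divide by $|V|$, and so all speeds are treated alike. (The derivation of (4.1) in the arXiv version of \cite{HL} uses $|V|^2\geq|T|-\varepsilon$ where $|H|^2<\varepsilon$. This follows from $|V|^2=|T|^2-|H|^2$ only for $|T|\geq1$.)

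The closest later results are those of Han--Sun \cite{HS} and Qiu \cite{Q1}, \cite{Q2}, who proved rigidity theorems for symplectic solitons with nonpositive normal curvature. That hypothesis means $|A|\leq|\overline\nabla J_\Sigma|$, and the square in our inequality is what handles the points where it fails. The identities in Proposition \ref{p1} below are known (\cite{CL}, \cite{Wa}, \cite{HL}), and we include their proofs. Subtracting a constant from a positive supersolution, as we do with $\cos\alpha$, is a familiar device (cf. \cite{EH}, \cite{Q2}).

\section{Preliminaries}

Let $\omega$ and $J$ be the K\"ahler form and complex structure of $\mathbf{C}^2$, and let $\Sigma$ be an oriented immersed surface. We use positively oriented orthonormal frames $e_1,e_2,v_1,v_2$ of $\mathbf{C}^2$ in which $e_1,e_2$ is an oriented frame of $\Sigma$. The K\"ahler angle $\alpha\in[0,\pi]$ is given by
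$$\cos\alpha=\omega(e_1,e_2)=\omega(v_1,v_2),$$
where the second equality holds because $\omega$ is self-dual. The surface is {\it symplectic} if $\cos\alpha>0$.

The ambient, tangent and normal connections are $\overline\nabla$, $\nabla$ and $\nabla^\perp$. Write $A_{ij}=A(e_i,e_j)=h^1_{ij}v_1+h^2_{ij}v_2$ and $H=A_{11}+A_{22}$. We arrange the components of $A$ in two vectors of $\mathbf{R}^4$,
\begin{equation}\label{XY}
X=(h^1_{11},\,h^1_{12},\,h^2_{11},\,h^2_{12}),\qquad
Y=(h^2_{12},\,h^2_{22},\,-h^1_{12},\,-h^1_{22}),
\end{equation}
and set
$$p=|X-Y|.$$
This is the quantity written $|\overline\nabla J_\Sigma|$ in \cite{CL}, \cite{HL}. It does not depend on the frame, since
$$|X|^2+|Y|^2=|A|^2,\qquad \la X,Y\ra=\sum_i(h^1_{i1}h^2_{i2}-h^2_{i1}h^1_{i2}),$$
and the last sum is the normal curvature. If $X-Y=(d_1,d_2,d_3,d_4)$, then $H=(d_1+d_4)v_1+(d_3-d_2)v_2$. Hence
\begin{equation}\label{Hp}
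|H|\leq\sqrt2\,p.
\end{equation}

The surface is {\it Lagrangian} if $\omega|_\Sigma=0$. Its Lagrangian angle is then defined by $dz_1\wedge dz_2(e_1,e_2)=e^{i\theta}$, the tensor $\la A_{ij},Je_l\ra$ is totally symmetric, and $H=J\nabla\theta$ (see \cite{HaL}). In the positive frame $e_1,e_2,Je_1,-Je_2$ the symmetry gives $d_3=d_4=0$. Thus on a Lagrangian surface
\begin{equation}\label{Lag}
p=|H|=|\nabla\theta|.
\end{equation}
It is {\it almost calibrated} if $\cos\theta>0$, and in that case we take $|\theta|<\pi/2$.

We shall use the maximum principle in the following form.

\begin{theorem}[Omori--Yau; see {\cite[Theorem 3]{CY}}]\label{OY}
Let $u$ be a smooth function, bounded above, on a complete Riemannian manifold with Ricci curvature bounded below. Then there are points $x_n$ such that
$$u(x_n)\to\sup u,\qquad|\nabla u|(x_n)\to0,\qquad\limsup_{n\to\infty}\Delta u(x_n)\leq0.$$
\end{theorem}

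\section{Properties of translating solitons}

Let $\Sigma$ be a translating soliton. Write $T=V+H$ and $L=\Delta+\nabla_V$. The tangential and normal parts of $\overline\nabla_jT=0$ are
\begin{equation}\label{T}
\nabla_jV=\sum_i\la H,A_{ij}\ra e_i,\qquad\nabla^\perp_jH=-A(V,e_j).
\end{equation}

\begin{proposition}\label{p1}
Every translating soliton satisfies
\begin{align}
L\cos\alpha&=-p^2\cos\alpha,\label{cos}\\
L|H|^2&=2\sum_j|A(V,e_j)|^2-2\sum_{i,j}\la H,A_{ij}\ra^2.\label{H2}
\end{align}
If it is Lagrangian, then $L\theta=0$.
\end{proposition}

{\it Proof.} We compute at a point where $\nabla e_j=0$. Near this point
$$\nabla_i\cos\alpha=\omega(A_{i1},e_2)+\omega(e_1,A_{i2}).$$
At the point, the Codazzi equation and (\ref{T}) give
$$\sum_i\overline\nabla_iA_{ij}=-A(V,e_j)-\sum_{i,l}\la A_{ij},A_{il}\ra e_l.$$
Therefore
$$\Delta\cos\alpha=-\nabla_V\cos\alpha-|A|^2\cos\alpha+2\sum_i\omega(A_{i1},A_{i2}).$$
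The last sum is $\la X,Y\ra\cos\alpha$, and $|A|^2-2\la X,Y\ra=p^2$. This proves (\ref{cos}).

The same two equations give $\Delta^\perp H=-\nabla^\perp_VH-\sum_{i,j}\la H,A_{ij}\ra A_{ij}$. Inserting this and (\ref{T}) in $\Delta|H|^2=2|\nabla^\perp H|^2+2\la\Delta^\perp H,H\ra$, we get (\ref{H2}).

In the Lagrangian case,
$$\Delta\theta=\sum_j\la\nabla_j^\perp H,Je_j\ra=-\sum_j\la A(V,e_j),Je_j\ra=-\la H,JV\ra=-\nabla_V\theta.$$
\hfill Q. E. D.

\vspace{.1in}

The next proposition is the main step. By (\ref{Hp}) one may always take $\kappa=\sqrt2$ in it, and by (\ref{Lag}) one may take $\kappa=1$ on a Lagrangian soliton.

\begin{proposition}\label{p2}
Let $\Sigma$ be a standard translating soliton with $|H|\leq\kappa p$ for a constant $\kappa>0$, and put $k=\sqrt2+\kappa/|T|$. Then
\begin{equation}\label{key}
L|H|^2\ \geq\ |T|^2(|A|-p)^2-2|A|^2|H|^2\ \geq\ -k^2p^2|H|^2.
\end{equation}
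\end{proposition}

{\it Proof.} At a given point, rotate the frame so that $V=|V|e_1$ and $H=|H|v_1$. In (\ref{XY}), exchange the first two entries of $X$ with those of $Y$, and call the new vectors $X'$ and $Y'$. Then $|X|^2=\sum_j|A_{1j}|^2$ and $|X'|^2=\sum_{i,j}(h^2_{ij})^2$, so (\ref{H2}) reads
$$L|H|^2=2|V|^2|X|^2+2|H|^2|X'|^2-2|A|^2|H|^2.$$
The vectors $(X,Y)$ and $(0,Y-X)$ of $\mathbf{R}^8$ have lengths $|A|$ and $p$, and their difference is $(X,X)$. By the triangle inequality,
$$2|X|^2\geq(|A|-p)^2.$$
The exchange preserves both lengths, so $2|X'|^2\geq(|A|-p)^2$ as well. Since $|V|^2+|H|^2=|T|^2$, the first inequality in (\ref{key}) follows.

The second inequality is obvious if $\sqrt2|A|\leq kp$. Otherwise
$$k(|A|-p)>(k-\sqrt2)|A|=\kappa|A|/|T|.$$
Using $\kappa p\geq|H|$ and $|A|\leq1$, we then have
\begin{align*}
|T|^2(|A|-p)^2+k^2p^2|H|^2&\geq2|T|\,k(|A|-p)\,p|H|\\
&\geq2\kappa p|A||H|\geq2|A|^2|H|^2.
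\end{align*}
\hfill Q. E. D.

\section{Proof of the main theorems}

Both theorems follow from one lemma.

\begin{lemma}\label{l1}
Let $\Sigma$ and $k$ be as in Proposition \ref{p2}. Suppose that $\psi$ is a bounded smooth function with $\inf\psi>0$ and $L\psi\leq-\mu p^2\psi$ for a constant $\mu$. Then $\mu\leq k^2$.
\end{lemma}

{\it Proof.} If $H\equiv0$, then $V=T\neq0$ and $A(V,\cdot)=0$ by (\ref{T}). As $A$ is trace free and $\Sigma$ is a surface, this forces $A\equiv0$, which is excluded. Since also $|H|\leq|T|$, the number $m=\sup|H|^2/\psi$ is positive and finite. Because $\psi$ is bounded, the function
$$u=|H|^2-m\psi$$
has supremum $0$. Suppose that $\mu>k^2$. From (\ref{key}), $m\psi\geq|H|^2$ and (\ref{Hp}) we get
\begin{equation}\label{Lu}
Lu\geq p^2(\mu m\psi-k^2|H|^2)\geq\tfrac12(\mu-k^2)|H|^4.
\end{equation}
The Gauss curvature $\frac12(|H|^2-|A|^2)$ is at least $-\frac12$, and $|V|\leq|T|$. So Theorem \ref{OY} gives points $x_n$ with $u(x_n)\to0$ and $\limsup Lu(x_n)\leq0$. By (\ref{Lu}), $|H|(x_n)\to0$. Hence $m\psi(x_n)\to0$, which contradicts $\inf\psi>0$. \hfill Q. E. D.

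\vspace{.1in}

We begin with the Lagrangian estimate.

\vspace{.1in}

\noindent{\bf Main Theorem 2 } {\it The Lagrangian angle of a standard almost calibrated Lagrangian translating soliton satisfies $\sup_\Sigma|\theta|\geq\frac{\pi}{2}\frac{|T|}{\sqrt2|T|+1}$.}

\vspace{.1in}

{\it Proof.} Take $\kappa=1$, so that $k=\sqrt2+1/|T|$. If the estimate fails, there is $l>k$ with $l\sup|\theta|<\pi/2$. Then $\psi=\cos(l\theta)$ has positive infimum. By $L\theta=0$ and (\ref{Lag}), it satisfies $L\psi=-l^2p^2\psi$. This contradicts Lemma \ref{l1}. \hfill Q. E. D.

\vspace{.1in}

We turn to the symplectic estimate.

\vspace{.1in}

\noindent{\bf Main Theorem 1 } {\it The K\"ahler angle of a standard symplectic translating soliton satisfies $\sup_\Sigma|\alpha|>\frac{|T|}{|T|+1}$.}

\vspace{.1in}

{\it Proof.} Take $\kappa=\sqrt2$, so that $k=\sqrt2(|T|+1)/|T|$, and let $\alpha_0=\sup\alpha$. Suppose that $\cos\alpha_0>1-k^{-2}$, and choose $c$ strictly between these two numbers. Then $0<c<1$, and $\psi=\cos\alpha-c$ has positive infimum. Since $\psi\leq(1-c)\cos\alpha$, equation (\ref{cos}) gives
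$$L\psi=-p^2\cos\alpha\leq-\frac{1}{1-c}\,p^2\psi.$$
As $1/(1-c)>k^2$, this contradicts Lemma \ref{l1}. Therefore $\cos\alpha_0\leq1-k^{-2}$. In particular $\alpha_0>0$, and
$$\frac{\alpha_0^2}{2}>1-\cos\alpha_0\geq\frac1{k^2}=\frac{|T|^2}{2(|T|+1)^2}.$$
\hfill Q. E. D.

\end{document}
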